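\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proofhint}{\noindent{\sc Proof hint}. }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\Ter}{\mathbf{1}}
\newcommand{\get}{\s{get}}
\newcommand{\gt}[1]{\s{get}(#1)}
\newcommand{\st}[2]{\s{set}(#1,#2)}
\newcommand{\spw}[1]{\s{spawn}(#1)}
\newcommand{\tra}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\ez}{\varepsilon_0}
\newcommand{\Fez}{\mathbf{F}_{\ez}}

\begin{document}

\title{Deciding termination for unstratified regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $\lambda$-calculus with regions, a write adds a value to the store and a
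read returns any value written earlier. Such a store can express recursion, and
stratified type and effect systems were designed to exclude it. We prove that
termination is decidable for the whole simply typed calculus, with no
stratification, with functions of any order in the store, and with dynamic
thread creation. The reason is a gap theorem: in a terminating program, the
nesting depth of reads is bounded by a number that depends only on the types of
the regions. We also show that the problem is complete for the fast-growing class
$\Fez$, and that reachability in the same calculus is undecidable. \\
\noindent{\bf Keywords} Regions. Higher-order store. Termination. Decidability.
Fast-growing complexity.
\end{abstract}

\section{Introduction}
Simple types stop guaranteeing termination as soon as functions can be stored,
since a function may fetch itself from the store and call itself. This is known
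as Landin's knot. Boudol \cite{Boudol07} recovered termination by dividing the
store into ordered {\em regions} and requiring, through a type and effect system,
that the values kept in a region act only on lower ones. Amadio \cite{Amadio09}
isolated the calculus on which this argument operates. Each allocation site is
collapsed into one region, a write erases nothing, and a read returns any of the
values present. This cumulative semantics simulates references, channels, and
signals, so one termination proof serves for all three. Stratification has since
been combined with affine types \cite{ABM10}, with measures on processes
\cite{DHS10}, and with explicit substitutions \cite{HV21}, and it has been recast
in terms of type universes \cite{KB24}.

These disciplines give sufficient conditions. They leave open the question behind
them: exactly which programs with regions terminate, and can one recognise them?
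One could expect the problem to be undecidable. The unstratified calculus has
recursion at all types, stores arbitrary closures, and creates threads without
bound, while finitary PCF already becomes undecidable when it is extended with
local Boolean references, exceptions carrying functions, or effect handlers
\cite{JM78,DG24,Kobayashi25}. We prove the following.
\begin{enumerate}
\item Say that a read has depth $j+1$ if its code was fetched from the store by a
read of depth $j$. A program terminates {\em if and only if} the depth of its
reads stays below a computable bound. The bound depends on the types of the
regions and not on the program. Thus a run-time form of stratification, with
finitely many strata, is complete.
\item Termination is decidable and $\Fez$-complete. In particular, no algorithm
that is provably total in Peano arithmetic decides it.
\item It is undecidable whether some run writes into a given region.
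\end{enumerate}

The closest decidability results are those of higher-order model checking
\cite{Ong06} and its extensions with state. Kobayashi \cite{Kobayashi25} allows
Boolean references under a linear discipline. Majumdar, Thinniyam, and Zetzsche
\cite{MTZ21} decide termination for higher-order asynchronous programs, where the
shared state is finite and pending tasks are taken from a finite set of names.
Neither model puts closures in the store. Decidable termination together with
undecidable convergence was observed in \cite{GPZ09} for a higher-order process
calculus with restricted forwarding. Earlier $\Fez$-complete problems, such as
those on priority channel systems \cite{HSS13}, come from well-quasi-orders. To
our knowledge, ours is the first decision procedure for termination in a
concurrent language with recursion and a store of closures of unrestricted type.

Several of our tools are borrowed. The interpretation over a two-point lattice is
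the one used in strictness analysis \cite{BHA86} and for the $\lambda Y$-calculus
\cite{Statman04}. The new point is that it can follow a growing store, because it
changes only a bounded number of times. The ordinal analysis adapts Tait's
infinite terms \cite{Tait65} and Beckmann's head reduction trees
\cite{Beckmann01}, with norms in the style of \cite{BCW94}. The lower bound uses
the classical description of fast-growing functions by iteration functionals (see
\cite{SW12}, and \cite{CPV09} for the link with imperative loops). It also uses
chains of closures to represent numbers, as in \cite{DG24,Kobayashi25}.

The paper is organised as follows. Section \ref{calculus-sec} recalls the calculus
and states the results. Section \ref{cps-sec} puts programs in continuation
passing form. Section \ref{gap-sec} bounds the depth of terminating programs.
Section \ref{ord-sec} bounds the length of runs of bounded depth and derives the
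algorithm. Section \ref{lower-sec} gives the lower bounds, and section
\ref{ext-sec} discusses data, time, and overwriting. Complete proofs are in
appendix \ref{proofs-sec}.

\section{A $\lambda$-calculus with regions}\label{calculus-sec}

\subsection{Syntax}
We take the calculus of \cite{Amadio09} and erase the effects from its types:
\[
\begin{array}{ll}
A::=\Ter\mid \s{Reg}_r\mid A\to A &\mbox{(types)}\\
R::=r_1:A_1,\ldots,r_n:A_n &\mbox{(region contexts)}\\
M::=x\mid r\mid *\mid\lambda x.M\mid MM\mid\gt{M}\mid\st{M}{M}\mid\spw{M}
  &\mbox{(terms)}\\
V::=r\mid *\mid\lambda x.M &\mbox{(values)}
\end{array}
\]
Bound variables carry types, which we do not display. Given $R$, the usual rules
for simple types are extended as follows. We have $*:\Ter$ and $r:\s{Reg}_r$. If
$M:\s{Reg}_r$ and $N:R(r)$, then $\gt{M}:R(r)$ and $\st{M}{N}:\Ter$. If $M$ is
typable, then $\spw{M}:\Ter$. All terms are assumed well typed. We write
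$\s{let}\ x=M\ \s{in}\ N$ for $(\lambda x.N)M$, and $M;N$ when $x$ is not free
in $N$.

A {\em store} $S$ maps each region $r$ to a finite set of closed values of type
$R(r)$. A {\em program} over $R$ is a finite multiset of closed terms, its {\em
threads}, together with a store. Erasing effects turns any finite program of
\cite[\S3--4]{Amadio09}, stratified or not, into a program in this sense. The
parallel terms $(M_1,\ldots,M_n)$ of \cite[\S5.1]{Amadio09} are only evaluated at
top level, and they can be written $\spw{M_1};\ldots;\spw{M_n}$.

\subsection{Reduction and depth}
Evaluation contexts are
$E::=[~]\mid EM\mid VE\mid\gt{E}\mid\st{E}{M}\mid\st{V}{E}$.
A step rewrites one thread:
\[
\begin{array}{llll}
E[(\lambda x.M)V]&\to&E[[V/x]M] &\mbox{(a $\beta$-step)}\\
E[\gt{r}]&\to&E[V] &\mbox{for any }V\in S(r)\\
E[\st{r}{V}]&\to&E[*] &\mbox{and $V$ is added to }S(r)\\
E[\spw{M}]&\to&E[*] &\mbox{and $M$ becomes a new thread.}
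\end{array}
\]
A read on an empty region blocks. A {\em run} is a finite or infinite sequence of
steps, and a program {\em terminates} if it has no infinite run.

Along a run we label the occurrences of $\get$ in the threads with positive
integers. All labels are initially $1$, and substitution copies them. Stored
values have no labels, so a write erases them. The rule for reads becomes
\[
E[\get^{j}(r)]\to E[V^{j+1}]\qquad(V\in S(r)),
\]
where $V^{j+1}$ is $V$ with every $\get$ labelled $j+1$. The {\em depth} of a run
is the supremum of the labels of the reads it executes.

For example, if $r$ holds $\lambda z.\gt{r}*$, then $\gt{r}*$ has a run of infinite
depth. If $r$ holds $\lambda f.\lambda x.f(fx)$, then
$\gt{r}\,(\lambda z.(\gt{r};*))\,*$ terminates and has depth $1$. Stratification
rejects the second program too, since the type of $r$ would have to mention an
effect on $r$.

\subsection{Main results}
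We follow \cite{Schmitz16} for complexity classes. Limit ordinals $\mu\le\ez$ have
the fundamental sequences
\[
\begin{array}{ll}
(\delta+\omega^{\alpha+1})(x)=\delta+\omega^{\alpha}\cdot(x+1),\qquad
&(\delta+\omega^{\mu})(x)=\delta+\omega^{\mu(x)},\\
\ez(0)=\omega, &\ez(x+1)=\omega^{\ez(x)},
\end{array}
\]
where the sums on the left-hand sides are in Cantor normal form. Put
$F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$, and $F_\mu(x)=F_{\mu(x)}(x)$.
Each $F_\alpha$ is strictly increasing and satisfies $F_\alpha(x)>x$. In
particular $F_2(x)=2^{x+1}(x+1)-1$.

A function is {\em ordinal recursive} if it is computable in time bounded by a
finite iterate of some $F_\alpha$ with $\alpha<\ez$. These are the provably total
functions of Peano arithmetic \cite{SW12}. The class $\Fez$ consists of the
problems decidable in time $F_{\ez}(p(n))$ for some ordinal recursive $p$.
Completeness refers to ordinal recursive many-one reductions, and a complete
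problem is not ordinal recursive \cite[\S2 and \S5]{Schmitz16}.

\begin{theorem}[gap]\label{gap-thm}
There is a primitive recursive function $d$ on region contexts such that a program
over $R$ terminates if and only if all its runs have depth at most $d(R)$.
\end{theorem}

\begin{theorem}[termination]\label{main-thm}
Given $R$ and a program over $R$, it is decidable whether the program terminates.
This problem is $\Fez$-complete. It is already $\Fez$-hard for single-threaded
programs without $\s{spawn}$.
\end{theorem}

\begin{theorem}[reachability]\label{reach-thm}
It is undecidable whether a single-threaded program has a run that writes into a
given region, and whether it has a run that ends with a value.
\end{theorem}

\section{Continuation passing form}\label{cps-sec}
For the upper bounds we use a calculus without evaluation contexts:
\[
\begin{array}{ll}
\tau::=(\tau_1,\ldots,\tau_n)\quad(n\ge0) &\mbox{(types)}\\
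U,K::=x\ \mid\ \lambda(\vec x).P &\mbox{(values)}\\
P,Q::=0\ \mid\ U(\vec U)\ \mid\ (P\parallel Q)\ \mid\ \st{r}{U}.P\ \mid\ \gt{r,K}
 &\mbox{(processes)}
\end{array}
\]
A value of type $(\tau_1,\ldots,\tau_n)$ takes $n$ arguments of these types and
yields a process. Each region $r$ has a type $\tau_r$, and we require $U:\tau_r$
in $\st{r}{U}.P$ and $K:(\tau_r)$ in $\gt{r,K}$. The {\em level} of
$(\tau_1,\ldots,\tau_n)$ is one plus the largest level of the $\tau_i$, with
$\max\emptyset=0$. The level of a value is that of its type.

A {\em configuration} is a finite multiset of closed processes together with a
store $S$. A step replaces one process by its {\em successors}:
\[
\begin{array}{llll}
(\lambda(\vec x).P)(\vec U)&\to&[\vec U/\vec x]P &\mbox{(a $\beta$-step)}\\
P\parallel Q&\to&P,\ Q\\
\st{r}{U}.P&\to&P &\mbox{and $U$ is added to }S(r)\\
\get^j(r,K)&\to&K(U^{j+1}) &\mbox{for any }U\in S(r).
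\end{array}
\]
Labels, depth, and termination are as before. The {\em size} $|\cdot|$ of a value,
a process, or a configuration is the number of nodes of its syntax trees,
including those of the store.

Types are translated by $\Ter^\circ=\s{Reg}_r^\circ=()$ and
$(A\to B)^\circ=(A^\circ,(B^\circ))$, and we set $\tau_r=R(r)^\circ$. Let
$u=\lambda().0$, and let $\w{nil}=\lambda(x).0$ at any suitable type. Put
$x^\circ=x$, $*^\circ=r^\circ=u$, and
$(\lambda x.M)^\circ=\lambda(x,k).\tra{M}k$. For $M:A$ and $K:(A^\circ)$, the
process $\tra{M}K$ is defined by
\[
\begin{array}{lll}
\tra{V}K&=&K(V^\circ)\qquad\mbox{($V$ a value or a variable)}\\
\tra{MN}K&=&\tra{M}\big(\lambda(f).\tra{N}(\lambda(x).f(x,K))\big)\\
\tra{\gt{M}}K&=&\tra{M}\big(\lambda(z).\gt{r,K}\big)\\
\tra{\st{M}{N}}K&=&\tra{M}\big(\lambda(z).\tra{N}(\lambda(x).\st{r}{x}.K(u))\big)\\
\tra{\spw{M}}K&=&\tra{M}\w{nil}\parallel K(u).
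\end{array}
\]
In the clauses for $\get$ and $\s{set}$, the region $r$ is given by the type of
$M$. A program is translated by replacing each thread $M$ with $\tra{M}\w{nil}$
and each stored value $V$ with $V^\circ$.

\begin{proposition}[simulation]\label{cps-prop}
A program terminates if and only if its translation does. Every run of the program
is matched by a run of the translation that has the same depth and is at least as
long.
\end{proposition}

\section{Terminating programs have bounded depth}\label{gap-sec}
For $\tau=(\tau_1,\ldots,\tau_n)$, let $D_\tau$ be the set of monotone maps from
$D_{\tau_1}\times\cdots\times D_{\tau_n}$ to $\{0<1\}$, ordered pointwise. These
sets are finite. The value $1$ stands for possible divergence. A {\em table} $g$
gives for each region $r$ a monotone map $g(r):D_{(\tau_r)}\to\{0,1\}$. Tables are
ordered pointwise, and each one consists of
\[
h=\textstyle\sum_r|D_{(\tau_r)}|
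\]
bits. Suppose that a table $\iota(j)$ is chosen for each label $j$. We interpret
values of type $\tau$ in $D_\tau$ and processes in $\{0,1\}$. Variables,
abstraction, and application have their usual meaning, and
\[
\begin{array}{ll}
\sem{0}_\iota=0,
&\sem{P\parallel Q}_\iota=\max(\sem{P}_\iota,\sem{Q}_\iota),\\[2pt]
\sem{\st{r}{U}.P}_\iota=\sem{P}_\iota,\qquad
&\sem{\get^j(r,K)}_\iota=\iota(j)(r)(\sem{K}_\iota).
\end{array}
\]
The interpretation is monotone in $\iota$ and invariant under $\beta$-steps. When
all labels receive the same table $g$, we write $\sem{\cdot}_g$; this also makes
sense without labels. Writes are ignored here. The store is taken into account
separately, through a sequence of tables:
\[
g^S_0(r)(\kappa)=1,\qquad
g^S_{k+1}(r)(\kappa)=\max\{\kappa(\sem{U}_{g^S_k})\mid U\in S(r)\}.
\]
Informally, $g^S_k$ describes a read from $S$ that may use $k$ nested levels of
reads and is declared divergent if it needs more.

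\begin{proposition}[tables]\label{table-prop}
(1) We have $g^S_{k+1}\le g^S_k$ for all $k$, and $g^S_k=g^S_h$ for $k\ge h$.
(2) If $S\subseteq S'$, then $g^S_k\le g^{S'}_k$.
(3) If a configuration with store $S$ terminates, then $\sem{P}_{g^S_h}=0$ for all
its processes $P$.
\end{proposition}

The {\em weight} of $S$ is the total number of bits equal to $1$ in
$g^S_1,\ldots,g^S_h$. It is at most $h^2$. Stores only grow, so the weight never
decreases along a run. A {\em phase} is a finite run in which all stores have the
same weight. Within a phase the program may write new and ever larger closures,
but none of the tables $g^S_k$ changes.

\begin{proposition}[phases]\label{phase-prop}
Suppose a phase starts from a terminating configuration whose labels are at most
$J$. Then the reads it executes have labels below $J+h$, and the labels of its
last configuration are at most $J+h$.
\end{proposition}
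\Proofhint Interpret the label $j$ by the table of index $J+h-j$. All processes
then have value $0$ at the start, and this is preserved by every step. A read
interpreted by $g^S_0$ has value $1$, so it never reaches the top level. \qed

\begin{corollary}[bounded depth]\label{depth-cor}
All runs of a terminating configuration with initial labels $1$ have depth at most
$h^3+h$.
\end{corollary}

We take $d(R)=h^3+h$. This number is primitive recursive in $R$.

\section{Runs of bounded depth}\label{ord-sec}
We now show that runs of bounded depth are finite, and we bound their length. A
read may return a value of any size, possibly built by another thread. Hence we
measure processes by ordinals.

\subsection{Ordinals and norms}
For $\alpha=\omega^{\alpha_1}+\cdots+\omega^{\alpha_n}<\ez$ with
$\alpha_1\ge\cdots\ge\alpha_n$ and $n\geq 0$, the {\em norm} of $\alpha$ is
$\nu(\alpha)=\sum_i(1+\nu(\alpha_i))$. The natural sum $\oplus$ is commutative,
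associative, and strictly monotone, and
$\nu(\alpha\oplus\gamma)=\nu(\alpha)+\nu(\gamma)$. We write
\[
\gamma\prec_m\alpha\quad\mbox{if}\quad\gamma<\alpha\ \mbox{ and }\
\nu(\gamma)\le2\nu(\alpha)+m.
\]
The following facts are immediate from the definitions.
\begin{itemize}
\item[(a)] If $\gamma\prec_m\alpha$, then $\delta\oplus\gamma\prec_m\delta\oplus\alpha$
and $\omega^\gamma\prec_m\omega^\alpha$.
\item[(b)] If $\delta>0$, then $\alpha\prec_0\alpha\oplus\delta$.
\item[(c)] $\omega^\alpha+1\prec_0\omega^{\alpha+1}$ and
$\omega^\alpha\cdot2\prec_0\omega^{\alpha+1}$.
\end{itemize}
The next proposition collects variants of standard estimates \cite{BCW94}. We
prove them in the appendix in the form we need.

\begin{proposition}[descending sequences]\label{desc-prop}
(1) If $\gamma<\alpha\le\ez$ and $\nu(\gamma)\le x$, then
$F_{\gamma+1}(x)\le F_\alpha(x)$.
(2) $F_2(F_{\ez}(x))\le F_{\ez}(x+2)$.
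(3) Let $y\ge2$ and $\ez>\delta_0>\cdots>\delta_L$, with $\nu(\delta_0)\le y$ and
$\nu(\delta_{i+1})\le F_2^i(y)$ for $i<L$. Then $L\le F_{\ez}(y)$.
\end{proposition}

\subsection{Assigning ordinals to processes}
Fix $d\ge0$ and $\rho\ge1$, and let $b=\max(\rho,d+2)$. In this subsection, all
labels are at most $d+1$, and all values, including those occurring as subterms,
have level at most $\rho$. Runs of depth at most $d$ preserve these conditions.

We define inductively a judgement $\vdash^\alpha_c P$, where $\alpha<\ez$,
$c\ge0$, and $P$ may be open. For a value $U$, we write $\vdash^\alpha_cU$ to mean
$\vdash^\alpha_cU(\vec z)$ with $\vec z$ distinct fresh variables. The rules are
invariant under permutations of variables, so the choice of $\vec z$ does not
matter.
\begin{description}
\item[(stop)] $\vdash^\alpha_cP$ if $P=0$ or $P=\get^{d+1}(r,K)$.
\item[(step)] $\vdash^{\alpha+1}_cP$ if $P$ is a $\beta$-redex, a parallel
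composition, or a write, and $\vdash^\alpha_cP'$ for each successor $P'$ of $P$.
\item[(read)] $\vdash^\alpha_c\get^j(r,K)$ if $j\le d$ and for every closed
unlabelled $U:\tau_r$ there is $\gamma\prec_{b|U|}\alpha$ with
$\vdash^\gamma_cK(U^{j+1})$.
\item[(var)] $\vdash^{\alpha+1}_cx(\vec U)$ if $\vdash^\alpha_cU_i$ for all $i$.
\item[(cut)] $\vdash^{\alpha+1}_cU(\vec U)$ if $U$ has level at most $c$,
$\vdash^\alpha_cU$, and $\vdash^\alpha_cU_i$ for all $i$.
\item[(weak)] $\vdash^\alpha_cP$ if $\vdash^\gamma_cP$ for some $\gamma\prec_0\alpha$.
\end{description}
The rule (read) ranges over all values, whether or not they are in the store. As
with the saturated stores of \cite{Amadio09}, this makes the judgement independent
of what the other threads do.

For a process or value $T$, let $\|T\|$ be the natural sum, over the nodes of $T$,
of $\omega^{d+2-j}$ for a read labelled $j$, of $\rho$ for an occurrence of a
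variable, and of $1$ for any other node. Then $\nu(\|T\|)\le b|T|$.

\begin{proposition}[ordinal assignment]\label{assign-prop}
The following properties hold.
\begin{description}
\item[Embedding] $\vdash^{\|T\|}_\rho T$ for every process or value $T$.
\item[Substitution] Suppose $\vdash^\alpha_cP$. Suppose that each $U_i$ has the
type of $x_i$, has level at most $c$, and satisfies $\vdash^\gamma_cU_i$. Then
$\vdash^{\gamma\oplus\alpha}_c[\vec U/\vec x]P$.
\item[Cut reduction] If $\vdash^\alpha_{c+1}P$, then $\vdash^{\omega^\alpha}_cP$.
\end{description}
\end{proposition}

\begin{proposition}[length]\label{length-prop}
Consider a configuration of size at most $s\ge2$, with initial labels $1$ and
levels at most $\rho$. Each of its runs of depth at most $d$ has length at most
$F_{\ez}((3bs)^3)$.
\end{proposition}
\Proofhint After $\rho$ cut reductions, each process has a derivation without
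cuts, and each step of the process descends in that derivation. The natural sum
of the ordinals $\omega^\alpha$ over all processes then decreases, while its norm
grows slowly enough for proposition \ref{desc-prop} to apply. \qed

\subsection{The decision procedure}
Theorem \ref{gap-thm} follows from corollary \ref{depth-cor} and propositions
\ref{cps-prop} and \ref{length-prop}. It yields the following algorithm. Translate
the program, compute $d=d(R)$, and explore all runs of depth at most $d$. These
form a finite tree. The program diverges if and only if some configuration in the
tree can execute a read labelled $d+1$.

\begin{corollary}[upper bound]\label{upper-cor}
Termination is in $\Fez$.
\end{corollary}

\section{Lower bounds}\label{lower-sec}
The reduction has two parts. A {\em generator} terminates in every run, and in
some run it fills the store with very large numerals. A {\em checker} uses these
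numerals to guess a computation of a counter machine, and verifies the guess with
a single comparison.

\subsection{Generating numerals}
Let $T_0=\Ter$ and $T_{i+1}=T_i\to T_i$. The {\em numerals} of type
$\s{N}_A=(A\to A)\to A\to A$ are
\[
\num0=\lambda g.\lambda y.y,\qquad
\num{j+1}=\lambda g.\lambda y.g(\num j\,g\,y).
\]
The term $\w{succ}=\lambda c.\lambda g.\lambda y.g(c\,g\,y)$ maps $\num j$ to
$\num{j+1}$. For values $g$ and $y$, the term $\num j\,g\,y$ reduces by
$\beta$-steps to $g(\cdots(g\,y))$, with $j$ copies of $g$.

Fix $n$ and a finite set of types $\{A_1,\ldots,A_l\}$ containing
$T_0,\ldots,T_{n+1}$. For each type $A$ in this set, take a region $c_A:\s{N}_A$.
A store is {\em $x$-rich} if each $c_A$ contains $\num0,\ldots,\num{x+1}$. Define
\[
\begin{array}{lll}
\w{inc}&=&\lambda z.\big(\st{c_{A_1}}{\w{succ}\ \gt{c_{A_1}}};\ \ldots;\
          \st{c_{A_l}}{\w{succ}\ \gt{c_{A_l}}}\big)\\
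J_i&=&\lambda y_{i+1}.\cdots\lambda y_0.\ \gt{c_{T_i}}\,y_{i+1}\cdots y_0
   \qquad(y_m:T_m)\\
G_n&=&J_{n+1}\,J_n\cdots J_0\ \w{inc}.
\end{array}
\]
Here $\w{inc}:T_1$, $J_i:T_{i+2}$, and $G_n:T_1$. The term $J_i$ is an iterator
that reads its number of iterations only when it is finally run.

\begin{proposition}[generator]\label{gen-prop}
From any $n$-rich store, $G_n\,*$ has a run that returns $*$ with an
$F_{\ez}(n)$-rich store.
\end{proposition}

The generator writes only through $\w{inc}$. So if the regions $c_A$ initially
contain only numerals, this remains true in every run.

\subsection{Checking a computation}
A {\em counter machine} consists of an initial vector $\vec a\in\mathbb{N}^k$ and
finitely many transitions. Each transition is a system of linear equations, with
integer coefficients, between the current vector $\vec x\in\mathbb{N}^k$ and the
next one $\vec x'\in\mathbb{N}^k$. The machine {\em accepts} if it can reach a
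vector whose first entry is $0$. It {\em accepts within $m$} if it can do so with
at most $m$ transitions and with all entries at most $m$. Minsky machines
\cite{Minsky67} are a special case, the first entry being the control state.

Write each equation in the form $\ell(\vec x,\vec x')=0$. Let $\Theta$ be the
product, over the transitions, of the sum of the squares of their forms $\ell$.
Then $\Theta(\vec x,\vec x')\ge0$, with equality exactly when some transition
leads from $\vec x$ to $\vec x'$. Write $\Theta=\Theta^+-\Theta^-$, where
$\Theta^+$ and $\Theta^-$ have coefficients in $\mathbb{N}$.

We compute at the type $\s{N}=\s{N}_{T_1}$. Polynomials are built from numerals
and from the following terms, the first of which we also write $+$:
\[
\w{add}=\lambda p.\lambda q.\lambda g.\lambda y.\,
 \s{let}\ y'=q\,g\,y\ \s{in}\ p\,g\,y',\qquad
\w{mul}=\lambda p.\lambda q.\lambda g.\lambda y.\,p\,(\lambda z.q\,g\,z)\,y.
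\]
Two numbers are compared with the help of new regions $t:T_1$ and $\w{ok}:\Ter$:
\[
\begin{array}{c}
f_0=\lambda z.\st{\w{ok}}{*},\qquad \w{link}=\lambda y.\lambda z.\st{t}{y},\\[2pt]
v_0=\lambda z.\gt{t}*,\qquad \w{more}=\lambda y.\lambda z.(y\,*;\ v_0\,*),\\[2pt]
\w{test}=\lambda p.\lambda q.\big(\st{t}{p\ \w{link}\ f_0};\
   q\ \w{more}\ v_0\ *;\ \gt{\w{ok}}\big).
\end{array}
\]
The test stores a chain of $p+1$ closures and makes $q+1$ calls to unwind it, so
it can return exactly when $q\ge p$. It leaves $t$ polluted, which is why we
compare only once.

Let $B=\s{N}\to\cdots\to\s{N}\to\Ter$, with $k+2$ arguments, and include $B$ among
the types $A_1,\ldots,A_l$. Define
\[
\begin{array}{lll}
\w{last}&=&\lambda\vec x.\lambda p.\lambda q.\ \w{test}\ (p+x_1)\ q\\
\w{next}&=&\lambda\kappa.\lambda\vec x.\lambda p.\lambda q.\
  \s{let}\ x'_1=\gt{c_{T_1}}\ \s{in}\ \cdots\ \s{let}\ x'_k=\gt{c_{T_1}}\ \s{in}\\
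&&\qquad\qquad\qquad\kappa\ \vec x'\ (p+\Theta^+(\vec x,\vec x'))\
  (q+\Theta^-(\vec x,\vec x'))\\
\w{check}&=&\gt{c_B}\ \w{next}\ \w{last}\ \num{a_1}\cdots\num{a_k}\ \num0\ \num0.
\end{array}
\]

\begin{proposition}[checker]\label{check-prop}
Run $\w{check}$ from a store in which the regions $c_A$ contain only numerals and
$t$ and $\w{ok}$ are empty.
(1) No value it reads contains $\get$.
(2) If it writes into $\w{ok}$, as it must do in order to return, then the machine
accepts.
(3) If the machine accepts within $m$ and the store is $m$-rich, then some run
returns.
\end{proposition}

\subsection{The reductions}
Let a region $w:T_1$ hold $\lambda z.\gt{w}*$, so that $\Omega=\gt{w}*$ diverges.
Start with $\num0,\ldots,\num{n+1}$ in each $c_A$, and with $t$ and $\w{ok}$
empty. Consider the thread
\begin{equation}\label{hard-eq}
G_n\,*;\ \w{check};\ \Omega.
\end{equation}
If the machine accepts within $F_{\ez}(n)$, this program has an infinite run. If
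the machine does not accept, then $\Omega$ is never reached and every run has
depth at most $1$, so the program terminates. This gives the hardness part of
theorem \ref{main-thm}.

For theorem \ref{reach-thm}, take $n=0$ and add a region $w':T_1$ holding the two
values $\lambda z.*$ and $\lambda z.(\w{inc}\,*;\ \gt{w'}*)$. The thread
\begin{equation}\label{reach-eq}
\gt{w'}*;\ \w{check}
\end{equation}
can call $\w{inc}$ any number of times before it runs the checker. It can
therefore write into $\w{ok}$ if and only if the machine accepts. This thread
always has an infinite run, so there is no conflict with theorem \ref{main-thm}.

\section{Extensions}\label{ext-sec}

\subsection{Recursion and finite data}
A region $y$ holding the single value $\lambda f.\lambda x.f\,(\gt{y}\,f)\,x$
provides a call-by-value fixed-point combinator. Booleans can be added by
extending the translation with $\s{Bool}^\circ=((),())$,
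$\s{true}^\circ=\lambda(x,y).x()$, $\s{false}^\circ=\lambda(x,y).y()$, and
\[
\tra{\s{if}\ M\ \s{then}\ N_1\ \s{else}\ N_2}K=
\tra{M}\big(\lambda(x).x(\lambda().\tra{N_1}K,\ \lambda().\tra{N_2}K)\big).
\]
The proof of proposition \ref{cps-prop} gains one case, and sections
\ref{gap-sec} and \ref{ord-sec} are unchanged. So our theorems also hold for
finitary PCF with regions and threads.

\subsection{Time}
The timed language of \cite[\S5.2]{Amadio09} adds terms $M\triangleright N$, with
$M$ and $N$ of the same type, and contexts $E\triangleright N$. A step in a
context $E$ discards the branches $\triangleright N$ on the path to the hole. An
instant ends when no step is possible. The store is then kept, a thread
$E[M\triangleright N]$ with no $\triangleright$ on the path to the hole continues
as $E[N]$, and the other threads are unchanged.

\begin{proposition}[instants]\label{time-prop}
For simply typed timed programs, it is decidable whether the current instant
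terminates. It is undecidable whether all instants terminate.
\end{proposition}

\subsection{References, channels, and signals}
Since regions simulate these mechanisms \cite[\S2]{Amadio09}, a positive answer of
our algorithm certifies the termination of the concrete program. No test that is
sound for the region abstraction can certify more programs. For statically named
signals within one instant, the abstraction is exact.

It is essential that the store be cumulative. If $\s{set}$ overwrites, then global
references of type $T_1$ simulate Minsky machines, by the encoding that
\cite{Kobayashi25} gives for exceptions. Keep a counter in a reference $t$, with
$\lambda z.\st{\w{go}}{\gt{\w{alt}}}$ as zero and $\st{t}{\w{link}\ \gt{t}}$ as
increment. To branch and decrement, put the non-zero branch in $\w{go}$ and the
zero branch in $\w{alt}$, and run $\gt{t}*;\ \gt{\w{go}}*$.

\section{Conclusion}
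Stratification approximates a property that is decidable. A program with regions
terminates exactly when its reads are nested to a bounded depth, and the bound can
be computed from the types of the regions. The exact test is $\Fez$-complete.
Hence any sound type discipline whose typability problem is ordinal recursive must
reject some terminating programs.

We have not determined the exact complexity at each fixed type level, nor the
least possible value of $d(R)$. It would also be useful to have type systems that
certify a small depth directly. By proposition \ref{length-prop} they would be
sound, and they could accept programs that stratification rejects.

\appendix

\section{Proofs}\label{proofs-sec}

\subsection{Proof of proposition \ref{cps-prop} (simulation)}
We follow Plotkin's method \cite{Plotkin75}. The translation preserves types and
commutes with the substitution of values for variables. We give each translated
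$\get$ the label of the original one. A context $E$ determines a continuation
$K_E$ by $K_{[~]}=\w{nil}$ and
\[
\begin{array}{ll}
K_{E[[~]N]}=\lambda(f).\tra{N}(\lambda(x).f(x,K_E)),
&K_{E[V[~]]}=\lambda(x).V^\circ(x,K_E),\\[2pt]
K_{E[\st{[~]}{N}]}=\lambda(z).\tra{N}K_{E[\st{r}{[~]}]},
&K_{E[\st{r}{[~]}]}=\lambda(x).\st{r}{x}.K_E(u),\\[2pt]
K_{E[\gt{[~]}]}=\lambda(z).\gt{r,K_E}.
\end{array}
\]
A thread $M$ is either a value or, in a unique way, a redex in a context. Define
$M^\flat$ by $V^\flat=0$ and
\[
\begin{array}{ll}
E[VV']^\flat=V^\circ(V'^\circ,K_E),
&E[\gt{r}]^\flat=\gt{r,K_E},\\[2pt]
E[\st{r}{V}]^\flat=\st{r}{V^\circ}.K_E(u),\qquad
&E[\spw{N}]^\flat=\tra{N}\w{nil}\parallel K_E(u).
\end{array}
\]
We claim that, for closed $M$, the process $\tra{M}K_E$ reduces to $E[M]^\flat$ by
$\beta$-steps.

First suppose $M$ is not a value, and proceed by induction on $M$. If $M=M_1M_2$,
then $\tra{M}K_E=\tra{M_1}K_{E[[~]M_2]}$. When $M_1$ is not a value, the induction
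hypothesis applies. Otherwise one step gives $\tra{M_2}K_{E[M_1[~]]}$. When $M_2$
is not a value, the induction hypothesis applies again. Otherwise one more step
gives $E[M]^\flat$. The cases of $\get$ and $\s{set}$ are the same, and for
$\s{spawn}$ no step is needed.

Now let $M$ be a value. If $E=[~]$, then $\w{nil}(M^\circ)\to0$. Otherwise
$E=E'[E'']$, where $E''$ is the innermost constructor around the hole. Then
$\tra{M}K_E$ is one of the intermediate processes in the reduction just described
from $\tra{E''[M]}K_{E'}$ to $E[M]^\flat$. This proves the claim.

Say that a configuration {\em represents} a program if its store is the translated
store and its processes can be paired with the threads so that the process paired
with $M$ reduces to $M^\flat$ by $\beta$-steps. Call these steps administrative.
They are deterministic, and finitely many are pending at any time. By the claim,
the translation of a program represents it.

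By inspection, the steps of $M^\flat$ correspond to those of $M$, with the same
reads, labels, and writes up to translation. If $M$ steps to $E[M']$, then
$M^\flat$ steps to $\tra{M'}K_E$, together with $\tra{N}\w{nil}$ when $N$ is
spawned. By the claim, the result represents the new program. So each step of the
program is matched by some administrative steps and one corresponding step.
Conversely, an infinite run of the configuration has infinitely many
non-administrative steps, and these give an infinite run of the program. \qed

\subsection{Proof of proposition \ref{table-prop} (tables)}
Let $\Phi_S(g)(r)(\kappa)=\max\{\kappa(\sem{U}_g)\mid U\in S(r)\}$, so that
$g^S_{k+1}=\Phi_S(g^S_k)$. The table $\Phi_S(g)$ is monotone in both $g$ and $S$.

(1) Since $g^S_0$ is the greatest table, the sequence decreases. Each strict
decrease turns off at least one of $h$ bits, and the sequence is constant after
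its first repetition.

(2) By induction on $k$.

(3) Let $g=g^S_h$, so that $g=\Phi_S(g)$. Let $P$ be closed with $\sem{P}_g=1$. We
show that, in any store containing $S$, the process $P$ has a step with a
successor of value $1$. Clearly $P\ne0$. For a $\beta$-redex, a parallel
composition, or a write, the assertion follows from the definition of the
interpretation. If $P=\get^j(r,K)$, then $\Phi_S(g)(r)(\sem{K}_g)=1$. So some
$U\in S(r)$ satisfies $\sem{K(U^{j+1})}_g=1$. Since the store only grows, we can
repeat this argument forever and obtain an infinite run. \qed

\subsection{Proof of proposition \ref{phase-prop} (phases)}
The stores of the phase form an increasing chain of constant weight. By
proposition \ref{table-prop}(2), they have the same tables $g_k$ for $k\le h$, and
hence, by proposition \ref{table-prop}(1), for all $k$. Put
$\iota(j)=g_{\max(J+h-j,\,0)}$. We prove that $\sem{P}_\iota=0$ for every process
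$P$ of every configuration in the phase.

For $j\le J$ we have $\iota(j)=g_h$. So the assertion holds at the start, by
proposition \ref{table-prop}(3). It is preserved by $\beta$-steps, by parallel
compositions, and by writes. Consider a step $\get^j(r,K)\to K(U^{j+1})$, with
$U\in S(r)$ for the current store $S$. We know that $\iota(j)(r)(\sem{K}_\iota)=0$.
Since $g_0$ is constantly $1$, this forces $k=J+h-j\ge1$. Then $\iota(j)=g_k$ and
$\iota(j+1)=g_{k-1}$, so
\[
\sem{K(U^{j+1})}_\iota=\sem{K}_\iota(\sem{U}_{g_{k-1}})
\le\Phi_S(g_{k-1})(r)(\sem{K}_\iota)=g_k(r)(\sem{K}_\iota)=0.
\]
This proves the assertion. It also shows that every executed read has a label
$j<J+h$, and so creates only labels $j+1\le J+h$. \qed

\subsection{Proof of corollary \ref{depth-cor} (bounded depth)}
Cut the run at the writes that increase the weight. There are at most $h^2$ of
them, so we obtain at most $h^2+1$ phases. The writes between phases create no
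labels, and every configuration of the run terminates. By proposition
\ref{phase-prop}, the reads of the $i$-th phase have labels below $1+ih$, and at
its end all labels are at most $1+ih$. So the depth is at most $(h^2+1)h$. \qed

\subsection{Proof of proposition \ref{desc-prop} (descending sequences)}
(1) We first show, by induction on the limit ordinal $\mu\le\ez$, that
$\gamma<\mu$ and $\nu(\gamma)\le x$ imply $\gamma<\mu(x)$.

Let $\mu=\delta+\omega^\eta<\ez$ in normal form. The case $\gamma\le\delta$ is
clear. Otherwise $\gamma=\delta+\gamma'$ with $0<\gamma'<\omega^\eta$ and
$\nu(\gamma')\le x$. If $\eta=\eta'+1$, then $\gamma'$ has at most $x$ summands,
so $\gamma'\le\omega^{\eta'}\cdot x$. If $\eta$ is a limit, then the leading
exponent of $\gamma'$ is below $\eta(x)$ by the induction hypothesis, so
$\gamma'<\omega^{\eta(x)}$. In both cases $\gamma<\mu(x)$. For $\mu=\ez$, use
induction on $x$, noting that the exponents of $\gamma$ have norm at most $x-1$.

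We now prove (1) by induction on $\alpha$. The case $\alpha=\gamma+1$ is trivial.
If $\alpha=\alpha'+1$ with $\gamma<\alpha'$, then
$F_{\gamma+1}(x)\le F_{\alpha'}(x)\le F_\alpha(x)$. If $\alpha$ is a limit, then
$\gamma<\alpha(x)$, so $F_{\gamma+1}(x)\le F_{\alpha(x)}(x)=F_\alpha(x)$.

It follows from (1) that $F_\gamma(z)\ge F_2(z)$ for $\gamma\ge2$ and $z\ge2$.
Hence, for such $\gamma$ and $z$,
\begin{equation}\label{two-eq}
F_{\gamma+1}(z)\ \ge\ F_\gamma(F_\gamma(z))\ \ge\
\max\big(F_\gamma(F_2(z)),\,F_2(F_\gamma(z))\big).
\end{equation}

(2) Let $\gamma=\ez(x)$, which has norm $x+2$. By (1) and (\ref{two-eq}),
\[
F_{\ez}(x+2)\ge F_{\gamma+1}(x+2)\ge F_2(F_\gamma(x+2))\ge F_2(F_{\ez}(x)).
\]

(3) We may assume $L\ge2$. Let $y_i=F_2^i(y)$. For $i+1\le L-2$ we have
$\delta_{i+1}\ge2$, so (1) and (\ref{two-eq}) give
\[
F_{\delta_i}(y_i)\ge F_{\delta_{i+1}+1}(y_i)\ge F_{\delta_{i+1}}(y_{i+1}).
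\]
Therefore
$F_{\ez}(y)\ge F_{\delta_0}(y_0)\ge F_{\delta_{L-2}}(y_{L-2})\ge y_{L-2}\ge L$.
\qed

\subsection{Proof of proposition \ref{assign-prop} (ordinal assignment)}
By (b) and (weak), the ordinal $\alpha$ of a judgement can always be raised to
$\alpha\oplus\delta$. We use this without further mention.
\begin{description}
\item[Embedding] We proceed by induction on $\|T\|$.

For a variable $x$ of level $l$, an induction on its type using (var) gives
$\vdash^l_\rho x$, and $l\le\rho$. For an abstraction, the process
$(\lambda(\vec x).P)(\vec z)$ has the successor $[\vec z/\vec x]P$, which has the
same ordinal $\|P\|$ as $P$, so (step) applies. For $0$ and $\get^{d+1}(r,K)$ we
use (stop). For a parallel composition or a write we use (step), and for an
application we use (cut).

Finally, let $T=\get^j(r,K)$ with $j\le d$, and let $U:\tau_r$ be closed. Each
node of $U^{j+1}$ contributes an ordinal below $\omega^{d+2-j}$, and such ordinals
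are closed under $\oplus$. Hence
\[
\|K(U^{j+1})\|=\|K\|\oplus\|U^{j+1}\|\oplus1<\|K\|\oplus\omega^{d+2-j}=\|T\|.
\]
The norm of the left-hand side is at most $\nu(\|K\|)+b|U|+1$. So
$\|K(U^{j+1})\|\prec_{b|U|}\|T\|$, and we conclude by the induction hypothesis and
(read).

\item[Substitution] We proceed by induction on $\alpha$, choosing fresh variables
away from $\vec x$ and $\vec U$. Note that
$\gamma\oplus(\alpha'+1)=(\gamma\oplus\alpha')+1$, and that the values quantified
in (read) are closed. Together with (a), this shows that the last rule can be
applied again after the substitution, except when it is (var) with head $x_i$.

In that case $P=x_i(\vec W)$, $\alpha=\alpha'+1$, and $\vdash^{\alpha'}_cW_m$ for
all $m$. The induction hypothesis gives
$\vdash^{\gamma\oplus\alpha'}_c[\vec U/\vec x]W_m$. We also have
$\vdash^{\gamma\oplus\alpha'}_cU_i$. Since $U_i$ has level at most $c$, the rule
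(cut) gives the result.

\item[Cut reduction] We proceed by induction on $\alpha$. The case (stop) is
immediate, and (read) and (weak) follow from (a). For (step) and (var), with
$\alpha=\alpha'+1$, we obtain the ordinal $\omega^{\alpha'}+1$ and conclude by (c)
and (weak).

For (cut), we have $P=U(\vec U)$ and $\alpha=\alpha'+1$. The induction hypothesis
gives $\vdash^{\omega^{\alpha'}}_cU(\vec z)$ and $\vdash^{\omega^{\alpha'}}_cU_i$.
As $U$ has level at most $c+1$, each $U_i$ has level at most $c$. Substituting
$\vec U$ for $\vec z$ yields $\vdash^{\omega^{\alpha'}\cdot2}_cU(\vec U)$, and we
conclude by (c) and (weak). \qed
\end{description}

\subsection{Proof of proposition \ref{length-prop} (length)}
By embedding and $\rho$ cut reductions, each initial process $P$ satisfies
$\vdash^{\alpha_P}_0P$ for an ordinal with $\nu(\alpha_P)\le b|P|+\rho$. We
maintain such a judgement for each process along the run, and we give the
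configuration the ordinal $\bigoplus_P\omega^{\alpha_P}$. Its initial value
$\delta_0$ has norm at most $a=3bs$.

Suppose $\vdash^\alpha_0P$ and the run executes a step of $P$. Put $m=b|U|$ if the
step reads $U$, and $m=0$ otherwise. The derivation cannot end with (stop), since
the run has depth at most $d$. It cannot end with (var), since $P$ is closed. It
cannot use (cut), since levels are positive. The same holds above any final uses
of (weak). So the derivation ends with (step) or (read), followed by some uses of
(weak). This gives a chain
\[
\alpha_l\prec_m\cdots\prec_m\alpha_0=\alpha\qquad(l\ge1)
\]
such that $\vdash^{\alpha_l}_0P'$ for the successors $P'$ produced by the step. If
there are two successors, then $\alpha_{l-1}=\alpha_l+1$. By (a), and by (c) in
the case of two successors, the old ordinal of the configuration descends to the
new one through $l\ge1$ links of $\prec_m$.

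Concatenating these chains, a run of length $L$ gives a sequence
$\delta_0>\cdots>\delta_{L'}$ with $L'\ge L$. The link from $\delta_i$ to
$\delta_{i+1}$ belongs to a step that is preceded by at most $i$ steps. A step at
most squares a bound $s'\ge2$ on the size of the configuration. So the value read
in that step, if any, has size at most $s^{2^i}\le x_i$, where $x_i=a^{3^i}$. We
obtain $\nu(\delta_i)\le x_i$ by induction, because
\[
\nu(\delta_{i+1})\le2x_i+b\,x_i\le2x_i+x_i^2\le x_i^3=x_{i+1}.
\]
Since $F_2(x)\ge x^3$ for all $x$, we have $x_{i+1}\le F_2^i(a^3)$. Proposition
\ref{desc-prop}(3) now gives $L\le L'\le F_{\ez}(a^3)$. The bound applies to every
finite prefix of a run, so no run of depth at most $d$ is infinite. \qed

\subsection{Proof of theorem \ref{gap-thm} (gap) and corollary \ref{upper-cor}
(upper bound)}
If a program terminates, then so does its translation. By corollary
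\ref{depth-cor} and proposition \ref{cps-prop}, its runs have depth at most
$d(R)$. Conversely, a run of depth at most $d(R)$ is finite, by propositions
\ref{cps-prop} and \ref{length-prop}. This proves theorem \ref{gap-thm}.

The same equivalence holds for the translated configuration. Let $d=d(R)$. A run
of depth greater than $d$ has a first read with a label above $d$, and that label
is $d+1$. So the algorithm is correct.

The translation and $d$ are primitive recursive in the input. Choose a primitive
recursive function $y$ of the input size that bounds $s$, $(3bs)^3$, and the time
needed to compute the translation and $d$. The explored tree has height at most
$L=F_{\ez}(y)$. Its configurations have size at most $s^{2^L}$, and each has at
most quadratically many possible steps. So the running time is elementary in $L$,
and hence at most $F_2^c(L)$ for a constant $c$. By proposition
\ref{desc-prop}(2), this is at most $F_{\ez}(y+2c)$. \qed

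\subsection{Proof of proposition \ref{gen-prop} (generator)}
An {\em expression} is a well-typed term built by application from $\w{inc}$ and
the $J_i$. Its type is $T_m$ for some $m\ge1$. A term $J_i$ performs no read until
it receives its last argument, which has type $\Ter$. Hence every expression $e$
reduces by $\beta$-steps to a value $\hat e$. Define
\[
o(\w{inc})=o(J_i)=0,\qquad o(e\,e')=o(e')+\omega^{o(e)}.
\]
Call an expression {\em regular} if, for each of its subterms $e\,e'$ that is an
application of expressions, $o(e')$ is a multiple of $\omega^{o(e)}$, possibly
$0$. The sums above are then in normal form. The expression $G_n$ is regular,
because all its arguments have ordinal $0$, and $o(G_n)=\ez(n)$.

It therefore suffices to prove the following, by induction on $o(e)$: if $e:T_1$
is regular, then from any $x$-rich store $\hat e\,*$ has a run that returns $*$
with an $F_{o(e)}(x)$-rich store. By its type, $e$ has one of three forms.
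\begin{itemize}
\item $e=\w{inc}$. Read $\num{x+1}$ from each region and write $\num{x+2}$. The
store becomes $(x+1)$-rich.

\item $e=J_0\,f$, so that $o(e)=o(f)+1$. Read $\num{x+1}$. The term then reduces to
$\hat f(\cdots(\hat f\,*))$, with $x+1$ calls. Applying the induction hypothesis
to each call gives an $F_{o(f)}^{x+1}(x)$-rich store.

\item $e=J_i\,g\,y\,z_{i-1}\cdots z_1$ with $i\ge1$. Let $y'=g(\cdots(g\,y))$, with
$x+1$ copies of $g$, and let $e'=y'\,z_{i-1}\cdots z_1$. By reading $\num{x+1}$,
the term $\hat e\,*$ reduces to $\widehat{e'}\,*$ without changing the store.

The ordinal $o(J_i\,g\,y)=o(y)+\omega^{o(g)+1}$ is a limit. The $x$-th element of
its fundamental sequence is $o(y)+\omega^{o(g)}\cdot(x+1)=o(y')$, and $y'$ is
regular. This relation is preserved when a further argument $z$ is added. Indeed,
if $o(z)$ is a multiple of $\omega^\mu$, then it is a multiple of
$\omega^{\mu(x)}$, and $(o(z)+\omega^\mu)(x)=o(z)+\omega^{\mu(x)}$. So $e'$ is
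regular, $o(e)$ is a limit, and $o(e')=o(e)(x)$. The induction hypothesis applies
to $e'$, and $F_{o(e')}(x)=F_{o(e)}(x)$. \qed
\end{itemize}

\subsection{Proof of proposition \ref{check-prop} (checker)}
Say that a closed value $c:\s{N}$ {\em represents} $m$ if the following holds for
all closed values $g,y_0,\ldots,y_m$: whenever $g\,y_j$ reduces to $y_{j+1}$ by
$\beta$-steps for each $j<m$, the term $c\,g\,y_0$ reduces to $y_m$ by
$\beta$-steps. The numeral $\num m$ represents $m$.

Suppose $c$ and $c'$ represent $m$ and $m'$. Then $\w{add}\ c\ c'$ reduces to a
value representing $m+m'$, since it goes from $y_0$ to $y_{m'}$ and then to
$y_{m+m'}$. Likewise $\w{mul}\ c\ c'$ reduces to a value representing $mm'$, since
$\lambda z.c'\,g\,z$ takes $y_{jm'}$ to $y_{(j+1)m'}$. So polynomials are
evaluated exactly, by $\beta$-steps alone.

Consider $\w{test}$ applied to values representing $p$ and $q$. Let
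$f_{j+1}=\lambda z.\st{t}{f_j}$. The test writes $f_p$ into $t$, executes
$\gt{t}*$ exactly $q+1$ times, and then tries to read $\w{ok}$. By induction,
after $l\le p$ of these calls the region $t$ is contained in
$\{f_p,\ldots,f_{p-l}\}$ and $\w{ok}$ is empty. So $\w{ok}$ can be written only if
$q+1\ge p+1$. Conversely, if $q\ge p$, then reading $f_p,\ldots,f_0$ in turn
writes into $\w{ok}$, and the test returns after its remaining calls.

A run of $\w{check}$ first reads a numeral $\num\ell$ from $c_B$. It builds the
value obtained by applying $\w{next}$ to $\w{last}$ a total of $\ell$ times. It
then reads $\ell$ vectors $\vec a^1,\ldots,\vec a^\ell$ from $c_{T_1}$. With
$\vec a^0=\vec a$, it calls $\w{test}$ once, on values representing
\[
p=a^\ell_1+\sum_{j<\ell}\Theta^+(\vec a^j,\vec a^{j+1}),\qquad
q=\sum_{j<\ell}\Theta^-(\vec a^j,\vec a^{j+1}).
\]
We have $p-q=a^\ell_1+\sum_{j<\ell}\Theta(\vec a^j,\vec a^{j+1})$, and every
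summand is non-negative. Hence $q\ge p$ if and only if
$\vec a^0,\ldots,\vec a^\ell$ is an accepting computation. This proves (2). It
also proves (3), because in an $m$-rich store any length and any entries up to $m$
can be chosen. For (1), the values read are numerals, the $f_j$, and $*$. \qed

\subsection{Proof of theorems \ref{main-thm} (termination) and \ref{reach-thm}
(reachability)}
Corollary \ref{upper-cor} gives the upper bound. For hardness, take a language
$\cal L$ decided by a Turing machine in time $F_{\ez}(p(|\sigma|))$ on input
$\sigma$, where $p$ is ordinal recursive and $p(x)\ge x$. Minsky machines simulate
Turing machines with elementary overhead \cite{Minsky67}. So from $\sigma$ we can
compute, in elementary time, a counter machine that accepts if and only if
$\sigma\in{\cal L}$. When it accepts, it does so within
$F_2^c(F_{\ez}(p(|\sigma|)))$, for a constant $c$. By proposition
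\ref{desc-prop}(2), this is at most $F_{\ez}(n)$ for $n=p(|\sigma|)+2c$.

The program (\ref{hard-eq}) can be built in time elementary in $n$ and $|\sigma|$.
In all its runs the regions $c_A$ contain only numerals, and $t$ and $\w{ok}$ are
empty when $\w{check}$ starts.

If $\sigma\in{\cal L}$, then by propositions \ref{gen-prop} and
\ref{check-prop}(3) some run reaches $\Omega$ and diverges. If
$\sigma\notin{\cal L}$, then by proposition \ref{check-prop}(2) no run reaches
$\Omega$. In that case no value read contains $\get$, so all runs have depth at
most $1$. They are finite by propositions \ref{cps-prop} and \ref{length-prop}.
Since $\Fez$ is closed under complement, termination is $\Fez$-hard.

In the program (\ref{reach-eq}), the regions $c_A$ again contain only numerals.
For every $m$, some run starts $\w{check}$ with an $m$-rich store. By proposition
\ref{check-prop}, the following are equivalent: the machine accepts; some run
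writes into $\w{ok}$; some run ends with a value. Acceptance is undecidable for
Minsky machines, which proves theorem \ref{reach-thm}. \qed

\subsection{Proof of proposition \ref{time-prop} (instants)}
We define a translation $M^\dagger$ that commutes with all constructors except
$\triangleright$. If $M$ is a value or a variable, let
$(M\triangleright N)^\dagger=\gt{r_A}$, where $A$ is the type of $M$ and $r_A:A$
is a new region that is never written. Otherwise let
$(M\triangleright N)^\dagger=M^\dagger$. The translation commutes with the
substitution of values, and $M^\dagger$ is a value exactly when $M$ is.

A thread that is not a value has the form $E[\Delta]$, where $\Delta$ is a redex
or $V\triangleright N$. No $\triangleright$ on the path to the hole has a value as
its left operand, so the translation erases all of them. Hence the steps of a
thread within an instant correspond one for one to those of its translation, and
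$E[V\triangleright N]$ becomes a blocked thread. Theorem \ref{main-thm} therefore
decides whether the current instant terminates.

For the second assertion, replace the second value of $w'$ with
$\lambda z.(\w{inc}\,*;\ (*\triangleright\gt{w'}*))$ and run
$\gt{w'}*;\ \w{check};\ \Omega$. Each instant either calls $\w{inc}$ once and
pauses, or starts the checker. If the machine accepts, then in some run an instant
reaches $\Omega$. Otherwise every run of the checker has depth at most $1$, so it
is finite, and it ends blocked on $\w{ok}$ forever. In that case all instants
terminate. \qed

\end{document}
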